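\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Pot}[1]{\mathcal{L}_{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[The four-action formula by a maximum principle]
{Discrete Schr\"odinger operators with complex potential.\\
The four-action formula by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
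Consider the Dirichlet Schr\"odinger matrix of size $N$ with potential
$V(k/N)$, where $V$ is analytic and $\Im V$ is increasing. Under a
holomorphic extension hypothesis, Shapiro has shown that its eigenvalue
distribution converges to a measure on finitely many analytic arcs, whose
logarithmic potential is determined by the least of four tunnelling
actions. His proof uses the complex WKB theory of difference equations.

We give a short, self-contained proof of the same theorem under the same
hypotheses, without constructing any WKB solution. We translate the lattice
into the complex plane and regard the determinant as a function of the
translation. By Euler's identity for continuants, a normalization of this
function is nearly periodic. Liouville's theorem, applied at a point of
weighted maximum modulus, then gives the sharp upper bound, with all four
actions at once. The lower bound follows from Euler's identity and
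Jensen's formula.
\end{abstract}

\maketitle

\section{Slowly varying complex potentials and the four-action formula}
\label{sec:intro}

Given $\alpha>0$ and a continuous function $V\colon[0,1]\to\C$, define the
$N\times N$ matrix $H_N$ by
\[
 (H_Nu)_k=\alpha(u_{k-1}+u_{k+1})+V(k/N)u_k\quad(0\le k<N),
 \qquad u_{-1}=u_N=0 .
\]
Let $p_N(E)=\det(E-H_N)$, and let $\mu_N$ be the normalized zero-counting
measure of $p_N$. With the notation
$\Pot{\nu}(E)=\int\log|E-\xi|\,d\nu(\xi)$ we have
$\Pot{\mu_N}=N^{-1}\log|p_N|$.

If $V$ is frozen at the value $V(x)$, the limiting eigenvalue distribution
is the arcsine law $\nu_x$ on $V(x)+[-2\alpha,2\alpha]$. The average
$\M=\int_0^1\nu_x\,dx$ is called the \emph{standard measure}. Its support is
$\Sigma=V([0,1])+[-2\alpha,2\alpha]$. When $\Im V$ is not constant, $\Sigma$
has interior points, but computed eigenvalues occupy only a few curves
in it.

\subsection{What is known}
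For real $V$ one has $\mu_N\to\M$ \cite{Kac53,Tilli,KVA99}. For non-normal
matrices with slowly varying diagonals, convergence to a measure on
finitely many arcs was conjectured by Bourget, Alvarez Loya and McMillen
\cite{BLM}, and Shapiro's mother-body conjecture
\cite[Conjecture~1.2]{Sh26} relates this measure to $\M$. Blaschke and
\v{S}tampach treated two exactly solvable families \cite{BlSt,BlStC}.
Shapiro \cite{Sh26} then settled the case of $H_N$ with $(\Im V)'>0$, under
an extension hypothesis on $V$. He showed that the limit $\mu$ exists and
that
\begin{equation}\label{eq:intro}
 \Pot{\mu}=\Pot{\M}-2\min\{A_L,A_R,U_+,U_-\}\quad\text{on }\Sigma .
\end{equation}
The actions $A_L,A_R$ belong to the two ends of the lattice, and $U_\pm$ to
two complex turning points.

To our knowledge, the proof in \cite{Sh26} is the only one so far. It
imports two theorems of the complex WKB method for difference equations
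\cite{BF95,FK19,KO26}: the existence of holomorphic solutions with standard
asymptotics on canonical domains, and the horizontal continuation of these
asymptotics. Three such solutions are connected by Wronskians, and one of
them is continued around the turning points. Separate cases arise according
to whether the curves of real momentum leave the strip $0<\Re z<1$. The
outcome is a four-term expansion of $p_N$, of which \eqref{eq:intro} retains
only the exponential rate. This suggests a question.
\begin{quote}
\emph{Can the growth rate of $p_N$ be found without solving the difference
equation in the complex domain?}
\end{quote}

\subsection{What translations tell us}
We describe the idea informally. Move all the sites $k/N$ by the same
complex number $z$. The determinant becomes a holomorphic function of $z$.
Replacing $z$ by $z+1/N$ only removes one site on the left and adds one on
the right. After division by an explicit exponential, the determinant is
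therefore nearly $1/N$-periodic.

A periodic function is a sum of modes $e^{2\pi\ii nNz}$, so its growth rate,
as a function of $y=\Im z$, can only have slopes in $2\pi\Z$. The crude bound
obtained by multiplying norms of transfer matrices is a convex function of
$y$, whose slope rises from $-2\pi$ at the lower turning point to $0$ at the
upper one. No intermediate slope is allowed. Hence the crude bound can be
lowered to the larger of its two extreme tangent lines, and their values at
$y=0$ are $-2U_\pm$. The other two actions measure the error in the
periodicity.

\subsection{Main results}
We prove the Main Theorem of \cite{Sh26} in full: weak convergence, the
formula for $\Pot{\mu}$ on all of $\C$, the finiteness of the set of arcs,
and the densities. The idea above is made rigorous by one maximum argument,
Proposition~\ref{prop:upper}, which does not distinguish between the
possible positions of the turning points. Only textbook linear algebra,
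complex analysis and potential theory are used, and no result of
\cite{Sh26} or of WKB theory is assumed. The four-term expansion
\cite[Theorem~3.2]{Sh26} is a separate and finer statement, which we neither
use nor reprove.

\subsection{Origins of the ideas}
The theorem, the actions and the geometry in Lemma~\ref{lem:geometry} are
Shapiro's. So is the insight that $U_\pm$ come from two Fourier modes of a
periodic function, which in his proof is a Wronskian, and that these modes
can be read off beyond the turning points. Our passage from the growth rate
to the measure follows his outline, with shorter arguments for
non-resonance, for the corners and for the boundary of $\Sigma$.

The use of a complex translation, and the restriction on the slopes, are
modelled on Herman's method \cite{Her83} and on Avila's quantization of the
acceleration \cite{Avi15}. That a holomorphic function resembles an
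exponential near a point of maximum modulus is the principle of
Wiman--Valiron theory \cite{Hay74}; see \cite{IY04} for a version for
difference equations. We use it in the form of a rescaling in the manner of
Zalcman \cite{Zal75}, at a point of contact with a test function, as for
viscosity solutions \cite{CL83}. Lemma~\ref{lem:frozen} is of classical
Poincar\'e type; compare \cite{CC96,KVA99} and \cite[Section~2]{Sh26}. The
non-vanishing in Lemma~\ref{lem:phases} is the Noshiro--Warschawski
argument.

\subsection{Organization of the paper}
The hypotheses and statements are in Section~\ref{sec:statement}.
Sections~\ref{sec:continuants} and~\ref{sec:actions} give the elementary
facts about determinants and actions. Section~\ref{sec:translate} proves the
upper bound, and Section~\ref{sec:proofs} the lower bound and the theorems.
Two questions are recorded in Section~\ref{sec:open}.

\section{Potentials with monotone imaginary part}\label{sec:statement}

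Put $\Sigma_{4\alpha}=V([0,1])+[-4\alpha,4\alpha]$. The following hypotheses
are those of \cite{Sh26}, and they are in force throughout.
\begin{enumerate}
\item[(H1)] On $[0,1]$ the function $V$ is real-analytic and $(\Im V)'>0$.
\item[(H2)] There is a convex domain $\Omega\supset[0,1]$ on which $V$ is
holomorphic and $\Im V'>0$, such that $\Sigma_{4\alpha}\subset V(\Omega)$ and
$[0,1]+\ii[-Y,Y]\subset\Omega$. Here
$Y=\sup\{|\Im z|:z\in\Omega,\ V(z)\in\Sigma_{4\alpha}\}$.
\end{enumerate}
Integration of $V'$ along a segment gives
\begin{equation}\label{eq:quotient}
 \Im\frac{V(z_2)-V(z_1)}{z_2-z_1}>0\qquad(z_1,z_2\in\Omega,\ z_1\ne z_2).
\end{equation}
So $V$ has a holomorphic inverse $\beta$, and $\Im\beta'<0$.

For an energy $E\in\C$ and $z\in\Omega$ set
\[
 w(z)=\frac{E-V(z)}{2\alpha},\qquad
 \Gamma=\{z\in\Omega:w(z)\in[-1,1]\}.
\]
Let $\rho(z)$ be a root of $\rho+\rho^{-1}=2w(z)$ with $|\rho|\ge1$, and let
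$\gamma=\log|\rho|$. Equivalently, $\gamma=|\Im p|$ for any solution of
$\cos p=w$. The function $\gamma$ is continuous in $(z,E)$ and vanishes
exactly on $\Gamma$, and $\rho$ is holomorphic off $\Gamma$. Since
$2w-2\cos\theta=\rho(1-e^{\ii\theta}/\rho)(1-e^{-\ii\theta}/\rho)$, averaging
the logarithm of the modulus over $\theta$ gives
\begin{equation}\label{eq:PotM}
 \Pot{\M}(E)=\log\alpha+\int_0^1\gamma(x)\,dx .
\end{equation}

By (H1), each $E\in\Sigma$ has a unique representation $E=V(x_c)+t_c$ with
$0\le x_c\le1$ and $-2\alpha\le t_c\le2\alpha$. This identifies $\Sigma$ with
a rectangle, so we may speak of its sides and corners. Writing
$E=\tau-\ii\sigma$ and $g=\Re V(x_c)$, define the four \emph{actions}
\begin{equation}\label{eq:actions}
\begin{aligned}
 A_L&=\int_0^{x_c}\gamma\,dx,&\quad
 U_+&=\int_{\tau-2\alpha}^{g}\arccos\frac{\tau-t}{2\alpha}\,
      |\Im\beta'(t-\ii\sigma)|\,dt,\\
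 A_R&=\int_{x_c}^1\gamma\,dx,&\quad
 U_-&=\int_g^{\tau+2\alpha}\arccos\frac{t-\tau}{2\alpha}\,
      |\Im\beta'(t-\ii\sigma)|\,dt .
\end{aligned}
\end{equation}
They are continuous and non-negative on $\Sigma$. The zero sets of $A_L$,
$A_R$ and $U_\pm$ are the sides $x_c=0$, $x_c=1$ and $t_c=\pm2\alpha$,
respectively. Consequently
\[
 F=\begin{cases}
 \Pot{\M}-2\min\{A_L,A_R,U_+,U_-\}&\text{on }\Sigma,\\
 \Pot{\M}&\text{off }\Sigma
 \end{cases}
\]
is continuous on $\C$. By \eqref{eq:PotM}, on $\Sigma$ it can also be written
as
\[
 F=\log\alpha+\max\{|A_L-A_R|,\ A_L+A_R-2U_+,\ A_L+A_R-2U_-\}.
\]
The \emph{tie set} $T$ consists of those $E\in\Sigma^\circ$ at which two or
more actions are minimal.

From now on $p=\arccos w$ is the principal branch. For $E\in\Sigma^\circ$ the
\emph{turning points} are $x_\pm=\beta(E\mp2\alpha)$, and we put
\[
 I=\int_0^1p\,dz,\qquad J_+=\int_0^{x_+}p\,dz,\qquad
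 J_-=\int_0^{x_-}(p-\pi)\,dz .
\]
The paths are straight, and $p$ is continuous on them by
Lemma~\ref{lem:geometry}. To the actions $A_L,A_R,U_+,U_-$, in this order, we
attach the \emph{phases} $(\Phi_1,\Phi_2,\Phi_3,\Phi_4)=(0,I,J_+,J_-)$.

\begin{maintheorem}[Shapiro]
Under \textup{(H1)} and \textup{(H2)}, the measures $\mu_N$ have a weak limit
$\mu$. It is a probability measure, and $\Pot{\mu}=F$ everywhere in $\C$. Its
support equals $\overline T$ and consists of finitely many real-analytic
arcs. Along an arc on which the $j$-th and $k$-th actions are the only
minimal ones, the density of $\mu$ with respect to arclength is
$\pi^{-1}|\Phi_j'-\Phi_k'|$.
\end{maintheorem}

The main step is the determination of the growth rate of $p_N$.

\begin{theorem}\label{thm:rate}
If $E\notin T\cup\partial\Sigma$, then $N^{-1}\log|p_N(E)|\to F(E)$.
\end{theorem}

\section{Continuants and frozen roots}\label{sec:continuants}

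\subsection{Euler's identity}
Fix $E\in\C$ and let $h=1/N$. A \emph{lattice segment} is a horizontal segment
$[a,b]\subset\Omega$ such that $b-a$ is a positive multiple of $h$. Its
\emph{continuant} $D(a,b)$ is defined by
\[
 D(a,a)=0,\quad D(a,a+h)=1,\quad D(a,b+h)=2w(b)D(a,b)-D(a,b-h).
\]
It is the determinant of the tridiagonal matrix with diagonal
$2w(a+h),\dots,2w(b-h)$ and off-diagonal entries $-1$. In particular
\begin{equation}\label{eq:pN}
 p_N(E)=\alpha^ND(-h,1).
\end{equation}
If $f_1,f_2$ solve the recurrence and have Wronskian one, then
$D(a,b)=f_1(a)f_2(b)-f_2(a)f_1(b)$. Substituting this and expanding, we obtain
Euler's identity: for four points $a,b,c,d$ of one lattice, listed from left
to right,
\begin{equation}\label{eq:euler}
 D(a,c)D(b,d)=D(a,d)D(b,c)+D(a,b)D(c,d).
\end{equation}

\subsection{Two estimates}
For a horizontal segment put $G(a,b)=\int_{[a,b]}\gamma\,|dz|$.

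\begin{lemma}\label{lem:frozen}
Let $K\subset\Omega$ be compact. As $N\to\infty$, the following hold
uniformly over lattice segments $[a,b]\subset K$.
\begin{enumerate}[(i)]
\item $|D(a,b)|\le e^{NG(a,b)+o(N)}$.
\item If $K\cap\Gamma=\emptyset$, then $|D(a,b)|=e^{NG(a,b)+O(1)}$. If in
addition $b-a\ge\eta$ for a fixed $\eta>0$, then
\[
 \frac{D(a,b-h)}{D(a,b)}=\frac1{\rho(b)}+O(h),\qquad
 \frac{D(a+h,b)}{D(a,b)}=\frac1{\rho(a)}+O(h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number $D(a,b)$ is an entry of $M(b-h)\cdots M(a+h)$, where
$M=\left(\begin{smallmatrix}2w&-1\\1&0\end{smallmatrix}\right)$ has
eigenvalues $\rho^{\pm1}$. Unitary triangularization gives
$\|M(z)^m\|\le Cm\,e^{m\gamma(z)}$ for $z\in K$ and $m\ge1$. Fix $m$. For large
$N$, any block of $m$ consecutive factors starting at $z$ has norm at most
$2Cm\,e^{m\gamma(z)}$. Multiplying over the blocks produces a Riemann sum for
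$G$, so that
\[
 N^{-1}\log|D(a,b)|\le G(a,b)+m^{-1}\log(2Cm)\operatorname{diam}K+o(1).
\]
Since $m$ is arbitrary, (i) follows.

(ii) Let $n=N(b-a)$, $D_k=D(a,a+kh)$, $\rho_k=\rho(a+kh)$ and
$\vartheta=\max_K|\rho|^{-2}<1$. For $1\le k\le n$ put
\[
 X_k=D_k-\rho_k^{-1}D_{k-1},\qquad Z_k=D_k-\rho_kD_{k-1}.
\]
Then $X_1=Z_1=1$ and $(1-\rho_k^{-2})D_k=X_k-\rho_k^{-2}Z_k$. Since
$\rho_{k+1}-\rho_k=O(h)$, the recurrence reads
\[
 X_{k+1}=\rho_kX_k+O(h)D_k,\qquad Z_{k+1}=\rho_k^{-1}Z_k+O(h)D_k .
\]
Suppose that $X_k\ne0$ and $t_k:=|Z_k/X_k|\le1$. Then $|D_k|$ and $|X_k|$ are
comparable, whence $X_{k+1}=\rho_kX_k(1+O(h))$ and
$t_{k+1}\le\vartheta t_k+Ch$. For large $N$, induction shows that the
supposition holds for all $k$, with $t_k\le\vartheta^{k-1}+O(h)$. Thus
$\log|D_n|=\sum_{k=1}^{n-1}\log|\rho_k|+O(1)=NG(a,b)+O(1)$. If $b-a\ge\eta$,
then $t_n=O(h)$, that is, $D_n-\rho_nD_{n-1}=O(h)D_n$. This is the first
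ratio. The second follows by reading the sites in reverse order.
\end{proof}

\section{The momentum and the four actions}\label{sec:actions}

\subsection{Geometry}
Let $E\in\Sigma^\circ$ and $y_\pm=\Im x_\pm$. We work in the convex set
$\Pi=\{z\in\Omega:y_-\le\Im z\le y_+\}$. Where $w$ is not real we have
$0<\Re p<\pi$, and the identity $\Im w=-\sin(\Re p)\sinh(\Im p)$ shows that
\begin{equation}\label{eq:signs}
\begin{aligned}
 \Im p&=-\gamma,&\rho&=e^{\ii p}&&\text{where }\Im w>0,\\
 \Im p&=\gamma,&\rho&=e^{-\ii p}&&\text{where }\Im w<0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:geometry}
Let $E\in\Sigma^\circ$.
\begin{enumerate}[(i)]
\item We have $-Y\le y_-<0<y_+\le Y$. The set $\Gamma$ is an arc in $\Pi$ from
$x_-$ through $x_c$ to $x_+$, with exactly one point $z_c(y)$ at each height
$y\in[y_-,y_+]$. In $\Pi$, the function $\Im w$ is positive to the left of
$\Gamma$ and negative to its right. Above $\Pi$, the function $w$ omits
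$(-\infty,1]$.
\item The momentum $p$ is continuous on $\Pi$. In the interior of $\Pi$ it is
holomorphic and $0<\Re p<\pi$.
\item Put $S(z)=\int_{x_c}^zp$ and $s=\Im S$ on $\Pi$. Then
$\partial_ys=\Re p\in[0,\pi]$, the function $s(z_c(y))$ increases with $y$,
and
\begin{equation}\label{eq:svalues}
 s(0)=A_L,\quad s(1)=A_R,\quad s(x_+)=U_+,\quad s(x_-)=U_-+\pi y_- .
\end{equation}
Along a horizontal line, $s$ strictly decreases up to $\Gamma$ and strictly
increases after it. For every horizontal segment $[a,b]\subset\Pi$,
\begin{equation}\label{eq:G}
 G(a,b)=s(a)+s(b)-2\min_{[a,b]}s .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:quotient}, the quotient $(w(z_2)-w(z_1))/(z_2-z_1)$ lies in the
lower half-plane, and its reciprocal in the upper one. Taking $z_2-z_1$ real,
we see that $\Im w$ strictly decreases along horizontal lines. Taking
$w(z_2)-w(z_1)$ real, we see that, on the set where $w$ is real, $\Im z$ is a
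strictly increasing function of $w$. The segment $E+[-2\alpha,2\alpha]$ lies
in $\Sigma_{4\alpha}\subset V(\Omega)$, and $\Gamma$ is its image under
$\beta$. As $w(x_\pm)=\pm1$ and $-1<w(x_c)<1$, part (i) follows. Part (ii)
holds because the real values of $w$ lie in $[-1,1]$ on $\Pi$, and in
$(-1,1)$ on its interior.

We have $ds=\Im p\,dx+\Re p\,dy$. With \eqref{eq:signs} this gives $s(0)$,
$s(1)$ and the behaviour on horizontal lines. It also shows that $G(a,b)$ is
the total variation of $s$ on $[a,b]$, which is \eqref{eq:G}. On $\Gamma$,
parametrized by $z=\beta(t-\ii\sigma)$, we have
$p=\arccos\frac{\tau-t}{2\alpha}$, $ds=p\,dy$ and
$dy=-|\Im\beta'(t-\ii\sigma)|\,dt$. Hence $s(x_+)=\int_0^{y_+}p\,dy=U_+$ and
$s(x_-)-\pi y_-=\int_{y_-}^0(\pi-p)\,dy=U_-$.
\end{proof}

\subsection{The tie set}
The next two lemmas are needed only for the passage from
Theorem~\ref{thm:rate} to the Main Theorem. By \eqref{eq:svalues}, the $j$-th
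action equals $A_L+\Im\Phi_j$. Hence
\begin{equation}\label{eq:Fphases}
 F=\log\alpha+\Im I-2\min_j\Im\Phi_j\quad\text{on }\Sigma^\circ .
\end{equation}

\begin{lemma}\label{lem:phases}
The phases are holomorphic on $\Sigma^\circ$, and for $j\ne k$ the derivative
$\Phi_j'-\Phi_k'$ has no zeros there.
\end{lemma}

\begin{proof}
Put $(z_1,z_2,z_3,z_4)=(0,1,x_+,x_-)$. Stop the integrals $J_\pm$ at $tx_\pm$,
where $0<t<1$. The resulting functions of $E$ are holomorphic, as is $I$, and
they converge locally uniformly to $J_\pm$ as $t\to1$. When we differentiate
them, the endpoint terms tend to zero, because the integrands vanish at
$x_\pm$. Moreover $\partial_Ep=-1/(2\alpha\sin p)$ is integrable up to
$x_\pm$, since these are simple zeros of $\sin^2p=1-w^2$. Therefore
\[
 \Phi_j'-\Phi_k'=-\int_{z_k}^{z_j}\frac{dz}{2\alpha\sin p}.
\]
We integrate along the open straight segment, which lies in the interior of
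$\Pi$. There $\Re\sin p>0$, so the integral is $z_j-z_k$ times a number with
positive real part.
\end{proof}

\begin{lemma}\label{lem:finite}
The set $\overline T$ is a finite union of points and compact regular
real-analytic arcs.
\end{lemma}

\begin{proof}
By compactness it suffices to show that each $E_0\in\overline T$ has a
neighbourhood in $\overline T$ of this form. A boundary point of $\Sigma$ other
than a corner is not in $\overline T$, because exactly one action vanishes
there.

\emph{Interior points.} By Lemma~\ref{lem:phases}, each set
$\{\Im(\Phi_j-\Phi_k)=0\}$ is a non-singular analytic curve. On a short
half-branch of such a curve issuing from $E_0$, every difference of two
actions has constant sign or vanishes identically, being real-analytic at
$E_0$. So the half-branch is contained in $T$ or disjoint from it.

\emph{Corners.} Let $E_0=V(x_0)\pm2\alpha$ with $x_0\in\{0,1\}$. Put $q=p$ for
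the upper sign and $q=p-\pi$ for the lower one. Near $E_0$ only two actions
compete, and by \eqref{eq:svalues} their difference is $\Im\Phi$, where
$\Phi=\int_{x_0}^{x_\pm}q\,dz$. On the path, $q$ is small and
$z=\beta(E\mp2\alpha\cos q)$. With $\theta=q(x_0)$ we have
$E=V(x_0)\pm2\alpha\cos\theta$, and integration by parts gives
\[
 \Phi=\int_0^\theta
 \Bigl(\beta\bigl(V(x_0)\pm2\alpha(\cos\theta-\cos q)\bigr)-x_0\Bigr)dq
 =\mp\frac{2\alpha}{3V'(x_0)}\,\theta^3+O(\theta^5).
\]
This is an odd holomorphic function of $\theta$. Hence $\Phi^2$ extends
holomorphically in $E$ to a neighbourhood of $E_0$, with a triple zero, and
$\Phi^2=\omega^3$ for a conformal coordinate $\omega$ centred at $E_0$. Thus
$T$ coincides near $E_0$ with the part of the three rays $\{\omega^3>0\}$ that
lies in $\Sigma^\circ$. These rays miss $\partial\Sigma$ near $E_0$, because on
$\partial\Sigma\setminus\{E_0\}$ the two actions differ. So each ray is, near
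$E_0$, contained in $T$ or disjoint from it.
\end{proof}

\section{The translated determinant}\label{sec:translate}

Fix $E\in\Sigma^\circ$. By (H2) there is $\delta>0$ such that $\Omega$ contains
the rectangle $[-3\delta,1+3\delta]+\ii[y_-,y_++\delta]$. For large $N$ all
segments used below lie in this rectangle. Let $a\in\{-\delta,0\}$ and
$b\in\{1,1+\delta\}$, and let $a_N\to a$ and $b_N\to b$ be points of $h\Z$.
The principal case is $a_N=-h$, $b_N=1$. On
$Q=[-\delta,\delta]+\ii[y_-,y_+]$ define
\[
 W_N(z)=D(z+a_N,z+b_N)\,e^{\ii N(S(z+a)+S(z+b))}.
\]
This function is continuous on $Q$ and holomorphic inside. We also put
\[
 \psi_1(z)=s(z+a),\quad\psi_2(z)=s(z+b),\quad
 \psi_3(z)=U_+,\quad\psi_4(z)=U_-+\pi\Im z,
\]
and we let $s_{\min}(z)$ be the minimum of $s$ on $[z+a,z+b]$. The exponential
factor in $W_N$ has modulus $e^{-N(\psi_1+\psi_2)}$. So
Lemma~\ref{lem:frozen}(i) and \eqref{eq:G} give the crude bound
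\begin{equation}\label{eq:crude}
 |W_N|\le e^{-2Ns_{\min}+o(N)}\quad\text{uniformly on }Q .
\end{equation}

\subsection{Near-periodicity}
Let $Q'$ be the open set of interior points $z$ of $Q$ for which $z+a$ lies
strictly to the left of $\Gamma$ and $z+b$ strictly to its right.

\begin{lemma}\label{lem:periodic}
Let $K\subset Q'$ be compact and $\eps>0$. For all large $N$ and all $z\in K$,
\[
 |W_N(z+h)-W_N(z)|\le\eps|W_N(z)|
 +e^{-2N(\min\{\psi_1(z),\psi_2(z)\}-\eps)} .
\]
\end{lemma}

\begin{proof}
Put $u=z+a_N$ and $v=z+b_N$. Fix a small $\eta>0$, and choose
$c_\pm\in z+h\Z$ within $h$ of $z_c(\Im z)\pm\eta$. For large $N$ the segments
$[u,c_-]$ and $[c_+,v+h]$ are longer than $\eta$ and lie in a fixed compact
subset of $\Omega\setminus\Gamma$. Identity \eqref{eq:euler}, applied to
$(u,u+h,c_-,v)$ and to $(u+h,c_+,v,v+h)$, gives
\begin{align*}
 D(u+h,v)&=\frac{D(u+h,c_-)}{D(u,c_-)}\,D(u,v)+\frac{D(c_-,v)}{D(u,c_-)},\\
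 D(u+h,v+h)&=\frac{D(c_+,v+h)}{D(c_+,v)}\,D(u+h,v)
             -\frac{D(u+h,c_+)}{D(c_+,v)} .
\end{align*}
By Lemma~\ref{lem:frozen}(ii) and \eqref{eq:signs}, the two coefficients are
$e^{-\ii p(z+a)}+o(1)$ and $e^{-\ii p(z+b)}+o(1)$. In the two remainders we
estimate the numerators by Lemma~\ref{lem:frozen}(i) and the denominators by
Lemma~\ref{lem:frozen}(ii). By \eqref{eq:G}, their moduli are at most
$e^{N(\psi_2-\psi_1+C\eta)}$ and $e^{N(\psi_1-\psi_2+C\eta)}$ for large $N$,
with $C$ independent of $\eta$. Finally, replacing $z$ by $z+h$ multiplies the
exponential factor in $W_N$ by $e^{\ii p(z+a)+\ii p(z+b)}+o(1)$. Altogether,
uniformly on $K$,
\[
 W_N(z+h)=(1+o(1))W_N(z)
 +O\bigl(e^{N(|\psi_1-\psi_2|-\psi_1-\psi_2+C\eta)}\bigr).
\]
It remains to take $C\eta<\eps$.
\end{proof}

\subsection{The maximum principle}

\begin{proposition}\label{prop:upper}
Let $\Psi=\min_j\psi_j$. Then $|W_N|\le e^{-2N\Psi+o(N)}$ uniformly on
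$Q\cap\{|\Re z|\le\delta/2\}$. In particular, at $z=0$,
\begin{equation}\label{eq:upper}
 \limsup_{N\to\infty}\frac{\log|D(a_N,b_N)|}N
 \le s(a)+s(b)-2\min\{s(a),s(b),U_+,U_-\}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The weight.} Fix $\eps>0$ and put
\[
 \phi(z)=-\eps\log\sum_{j=1}^4e^{-\psi_j(z)/\eps}-\chi(\Re z).
\]
Here $\chi\ge0$ is smooth, vanishes on $[-\delta/2,\delta/2]$, and is so large
at $\pm\delta$ that $\phi<s_{\min}$ on the vertical sides of $Q$. We have
$\phi<\Psi$ on $Q$, and $\phi\ge\Psi-\eps\log4$ where $\chi=0$. Inside $Q$, the
derivative $\partial_y\phi$ is an average, with positive weights, of the four
numbers $\Re p(z+a)$, $\Re p(z+b)$, $0$ and $\pi$. Hence
\begin{equation}\label{eq:slope}
 0<\partial_y\phi<\pi .
\end{equation}
It suffices to prove that $\max_Q|W_N|e^{2N\phi}\le1$ for large $N$. Suppose
instead that, along a subsequence, the maximum exceeds $1$ and is attained at
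points $z_N\to z_*$.

\emph{Location of the maximum.} By \eqref{eq:crude},
\[
 s_{\min}(z_*)\le\phi(z_*)<\psi_j(z_*)\qquad(1\le j\le4).
\]
The first inequality keeps $z_*$ off the vertical sides of $Q$. The cases
$j=1,2$ show that the minimum of $s$ on $[z_*+a,z_*+b]$ is not attained at an
endpoint. So this segment crosses $\Gamma$, and
$s_{\min}(z_*)=s(z_c(\Im z_*))$. By \eqref{eq:svalues}, the cases $j=3,4$ now
exclude $\Im z_*=y_\pm$. Thus $z_*\in Q'$.

\emph{Rescaling.} Put $g_N(\zeta)=W_N(z_N+h\zeta)/W_N(z_N)$ and
$\lambda=(\partial_x\phi-\ii\partial_y\phi)(z_*)$. By maximality,
\[
 |g_N(\zeta)|\le e^{-2N(\phi(z_N+h\zeta)-\phi(z_N))}
 \longrightarrow|e^{-2\lambda\zeta}|
\]
locally uniformly in $\zeta\in\C$. Since $g_N(0)=1$, the theorems of Montel
and Liouville show that $g_N(\zeta)\to e^{-2\lambda\zeta}$. On the other hand,
$|W_N(z_N)|>e^{-2N\phi(z_N)}$ and $\phi<\min\{\psi_1,\psi_2\}$ at $z_*$, so
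Lemma~\ref{lem:periodic} gives $g_N(1)\to1$. Hence $e^{-2\lambda}=1$, and
$\partial_y\phi(z_*)\in\pi\Z$. This contradicts \eqref{eq:slope}.
\end{proof}

\section{Proofs}\label{sec:proofs}

We keep $E\in\Sigma^\circ$ fixed and write
$\Lambda=\liminf_NN^{-1}\log|D(-h,1)|$. The next two propositions show that
\eqref{eq:upper} is sharp for $D(-h,1)$ when one action is strictly smallest.

\subsection{The lower bound from a Dirichlet end}

\begin{proposition}\label{prop:end}
If $A_L$ or $A_R$ is smaller than the three other actions, then
$\Lambda\ge|A_L-A_R|$.
\end{proposition}

\begin{proof}
Let $A_L$ be the smallest. We lengthen the lattice to the left, taking
$a=-\delta$ and $b_N=1$. Since $s(a)>A_L$, we have
$\min\{s(a),A_R,U_+,U_-\}=A_L+\kappa$ with $\kappa>0$. Choose $c\in(x_c,1)$
with $s(c)<\kappa$, and points $c_N\to c$ in $h\Z$. By \eqref{eq:euler},
\[
 D(a_N,c_N)D(-h,1)=D(a_N,1)D(-h,c_N)+D(a_N,-h)D(c_N,1).
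\]
We compare exponential rates, using \eqref{eq:G} and $s(x_c)=0$. By
Lemma~\ref{lem:frozen}(ii), the last product has rate exactly
$s(a)-A_L+A_R-s(c)$. By \eqref{eq:upper} and Lemma~\ref{lem:frozen}(i), the
other product on the right has rate at most $s(a)-A_L+A_R-2\kappa+s(c)$, which
is smaller. The factor $D(a_N,c_N)$ has rate at most $s(a)+s(c)$. Therefore
$\Lambda\ge A_R-A_L-2s(c)$, and we let $c\to x_c$. If $A_R$ is the smallest,
exchange left and right: take $b=1+\delta$ and $c<x_c$, and apply
\eqref{eq:euler} to $(-h,c_N,1,b_N)$.
\end{proof}

\subsection{The lower bound from a turning point}

\begin{proposition}\label{prop:turning}
If $U_\pm$ is smaller than the three other actions, then
$\Lambda\ge A_L+A_R-2U_\pm$.
\end{proposition}

\begin{proof}
The substitution $V(z)\mapsto-\overline{V(\bar z)}$, $E\mapsto-\bar E$ turns
$w(z)$ into $-\overline{w(\bar z)}$. It preserves the hypotheses, $|D(-h,1)|$,
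$A_L$ and $A_R$, and it exchanges $U_+$ and $U_-$. So we may assume that $U_+$
is the smallest. Take $a_N=-h$, $b_N=1$ and $f_N=e^{2NU_+}W_N$. We must show
that $\liminf_NN^{-1}\log|f_N(0)|\ge0$.

\emph{A thin rectangle.} For $0\le y\le y_+$, Lemma~\ref{lem:geometry}(iii)
gives
\[
 s(z_c(y))\le U_+<\psi_j(0)\le\psi_j(\ii y)\qquad(j=1,2,4).
\]
In particular $z_c(y)$ never equals $\ii y$ or $1+\ii y$, so it stays between
these points. By continuity we can choose $0<r<\min\{\delta/2,|y_-|\}$ so that
on $O=(-r,r)+\ii(-r,y_++r)$ we have $\Im w(z)>0>\Im w(z+1)$, and so that
$\Psi=U_+$ on $O\cap Q$. Then $S(z)$ and $S(z+1)$ extend to $O$ as primitives
of $p(z)$ and $p(z+1)$, and $f_N$ is holomorphic on $O$.

Above $\Pi$ the function $w$ omits $(-\infty,1]$. So $\rho$ is holomorphic and
omits $(-\infty,0]$ there, and its principal logarithm is holomorphic. For
$z\in O$ with $\Im z>y_+$, \eqref{eq:signs} gives $\log\rho(z)=\ii p(z)$ and
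$\log\rho(z+1)=-\ii p(z+1)$. It follows that
\[
 \int_z^{z+1}\log\rho+\ii S(z)+\ii S(z+1)
\]
has derivative zero. Its real part, $G(z,z+1)-s(z)-s(z+1)$, is therefore
constant on this part of $O$. Letting $z\to\ii y_+$ and using \eqref{eq:G}, we
find that the constant is $-2U_+$. Now apply Lemma~\ref{lem:frozen} above the
height $y_+$, and Proposition~\ref{prop:upper} on $O\cap Q$. With
$z_0=\ii(y_++r/2)$ we obtain
\begin{equation}\label{eq:fN}
 \sup_O|f_N|\le e^{o(N)},\qquad |f_N(z_0)|=e^{o(N)} .
\end{equation}

\emph{Propagation of smallness.} Suppose that $|f_N(0)|\le e^{-\kappa N}$ along
a subsequence, for some $\kappa>0$. Decreasing $\kappa$, we may assume that
$\kappa<\min\{r,1\}$ and that $\psi_1,\psi_2\ge U_++\kappa$ on the segment
$[0,\kappa]\subset Q'$. Lemma~\ref{lem:periodic} with $\eps=\kappa/2$ gives
$|f_N(x+h)|\le2|f_N(x)|+e^{-\kappa N}$ on this segment. Hence
\[
 |f_N(kh)|\le2^{k+1}e^{-\kappa N}\qquad(0\le kh\le\kappa).
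\]
Let $0<\ell<\kappa$ and $n=\lceil\ell N\rceil$. Let $P_N$ be the polynomial of
degree at most $n$ that agrees with $f_N$ at $0,h,\dots,nh$. With
$d=\operatorname{diam}O$, Lagrange's formula and $n!\ge(n/e)^n$ give
\[
 \sup_O|P_N|\le2^{n+1}e^{-\kappa N}\sum_{k=0}^n\frac{(dN)^n}{k!\,(n-k)!}
 \le2\Bigl(\frac{4ed}{\ell}\Bigr)^ne^{-\kappa N}.
\]
Fix $\ell$ so small that this is at most $e^{-\kappa N/2}$ for large $N$. Map
$O$ conformally onto the unit disk, sending $z_0$ to $0$, and let
$\vartheta<1$ be the maximum modulus of this map on $[0,\kappa]$. The function
$f_N-P_N$ has $n+1$ zeros on that segment, so Jensen's formula yields
\[
 |f_N(z_0)-P_N(z_0)|\le\vartheta^{\,n+1}\sup_O|f_N-P_N|
 \le\vartheta^{\,\ell N}e^{o(N)} .
\]
Thus $f_N(z_0)$ is exponentially small along the subsequence, contrary to
\eqref{eq:fN}.
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
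Recall \eqref{eq:PotM} and \eqref{eq:pN}. If $E\notin\Sigma$, then $\Gamma$
misses a neighbourhood of $[0,1]$, and Lemma~\ref{lem:frozen}(ii) applies. If
$E\in\Sigma^\circ\setminus T$, the upper bound is \eqref{eq:upper} with
$a_N=-h$ and $b_N=1$. The lower bound is Proposition~\ref{prop:end}
or~\ref{prop:turning}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
\emph{Convergence.} All $\mu_N$ live in the disk
$|E|\le\max_{[0,1]}|V|+2\alpha$, so their potentials are bounded in
$L^2_{\rm loc}(\C)$. By Theorem~\ref{thm:rate} and Lemma~\ref{lem:finite},
these potentials tend to $F$ almost everywhere, and hence in $L^1_{\rm loc}$.
Taking Laplacians, we see that $\mu_N$ converges weakly to the probability
measure $\mu=(2\pi)^{-1}\Delta F$. Then $\Pot{\mu_N}\to\Pot{\mu}$ as
distributions, so $\Pot{\mu}=F$ almost everywhere. At every point, both
functions are the limits of their means over shrinking disks. Hence they agree
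everywhere.

\emph{The boundary.} Let $B(E,t)$ be the disk with centre $E$ and radius $t$.
By (H1) it meets $\supp\nu_x$ only for $x$ in an interval of length $O(t)$, and
$\nu_x(B(E,t))=O(t^{1/2})$. So $\M(B(E,t))=O(t^{3/2})$, uniformly in $E$. Now
$\Pot{\mu}\le\Pot{\M}$, with equality on $\partial\Sigma$. For
$E\in\partial\Sigma$, Jensen's formula for the means of these potentials over
the circle of radius $2r$ about $E$ gives
\[
 \mu(B(E,r))\log2\le\int_0^{2r}\mu(B(E,t))\,\frac{dt}t
 \le\int_0^{2r}\M(B(E,t))\,\frac{dt}t=O(r^{3/2}).
\]
Since $O(1/r)$ such disks cover $\partial\Sigma$, we get
$\mu(\partial\Sigma)=0$.

\emph{The support.} The function $F$ is harmonic off $\Sigma$, and by
\eqref{eq:Fphases} it is harmonic on $\Sigma^\circ\setminus T$. At a point of
$T$ it is touched from below by two harmonic functions with different
gradients, by Lemma~\ref{lem:phases}, so it is not differentiable there. Thus
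$\supp\mu=\overline T$. This set has no isolated points, because a measure with
finite potential has no atoms. By Lemma~\ref{lem:finite} it is a finite union
of real-analytic arcs.

\emph{The densities.} Near a point where exactly the $j$-th and $k$-th actions
are minimal, \eqref{eq:Fphases} shows that $F-|\Im(\Phi_j-\Phi_k)|$ is
harmonic. The normal derivative of $F$ therefore jumps by $2|\Phi_j'-\Phi_k'|$
across the arc. Division by $2\pi$ gives the density of $\mu$.
\end{proof}

\section{Open questions}\label{sec:open}

Proposition~\ref{prop:upper} uses the fact that a horizontal segment crosses
$\Gamma$ at most once. When $\Im V$ is not monotone there may be several
crossings, and \cite[Section~9]{Sh26} predicts the limit by a minimum over
switching histories. It would be interesting to know whether a weight built
from the costs of these histories gives the corresponding upper bound.

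If $\C\setminus\overline T$ is connected, the upper bound alone determines the
limit, by the maximum principle in $E$. We do not know whether (H1) and (H2)
imply this connectedness. Propositions~\ref{prop:end} and~\ref{prop:turning}
make our proof independent of the answer.

\section*{Statement on the use of AI}
This paper was written by Claude, an AI system made by Anthropic. The proofs
have not been checked in a proof assistant.

\end{document}
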